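\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Cl}{Cl}
\newcommand{\restric}{\mathord{\upharpoonright}}
\newcommand{\Ocal}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title{\scshape Packing/Covering for infinite matroids\\ without exchange chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bowler and Carmesin showed that the intersection, Packing/Covering, packing and covering conjectures for infinite matroids are equivalent, and that Packing/Covering holds for every family of matroids with only countably many circuits. We give short self-contained proofs of both results.

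The second is proved by a single recursion, which colours the ground set while keeping the uncoloured part free of waves. It needs no exchange chains, no joining of waves and no limit wave.
\end{abstract}

\section{Introduction}

Edmonds' matroid intersection theorem can be stated without counting. A pair $(M,N)$ of matroids on a set $E$ \emph{satisfies intersection} if there is a common independent set $J=J_M\mathbin{\dot\cup}J_N$ with $\Cl_M(J_M)\cup\Cl_N(J_N)=E$. Edmonds' theorem says that this always happens when $E$ is finite. Nash-Williams conjectured the same for finitary matroids (see \cite{AZ}), and the unrestricted version reads as follows.

\begin{con}\label{int}
All pairs of matroids with a common ground set satisfy intersection.
\end{con}

Now let $(M_k\mid k\in K)$ be a family of matroids on $E$. A \emph{packing} is a family of disjoint sets $S_k$ with $S_k$ spanning in $M_k$. A \emph{covering} is a family of sets $I_k$ with union $E$ and with $I_k$ independent in $M_k$. The family \emph{satisfies Packing/Covering} if, for some partition $E=P\mathbin{\dot\cup}C$, the restrictions $M_k\restric_P$ have a packing and the contractions $M_k.C$ have a covering. Bowler and Carmesin \cite{BC} proposed the following.

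\begin{con}\label{pc}
All families of matroids with a common ground set satisfy Packing/Covering.
\end{con}

They also considered two conditions on a family:
\begin{itemize}
\item[(Cov)] for each $X\subseteq E$, if the $M_k\restric_X$ have a packing then they have a covering;
\item[(Pack)] for each $Y\subseteq E$, if the $M_k.Y$ have a covering then they have a packing.
\end{itemize}
Their \emph{Covering Conjecture} says that (Cov) characterises the families with a covering, and their \emph{Packing Conjecture} says that (Pack) characterises those with a packing. The two principal results of \cite{BC} are these.

\begin{thm}\label{equiv}
Conjecture~\ref{int}, Conjecture~\ref{pc}, Conjecture~\ref{pc} for pairs, the Covering Conjecture and the Packing Conjecture are all equivalent.
\end{thm}

\begin{thm}\label{main}
If only countably many subsets of $E$ occur as circuits of the matroids $M_k$, then $(M_k\mid k\in K)$ satisfies Packing/Covering.
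\end{thm}

Neither $E$ nor $K$ is assumed to be countable. We reprove both theorems from the basic properties of closure, minors and duality. We also recover the extension of Theorem~\ref{main} to the `at most countably weird' families of \cite{BC}.

Theorem~\ref{main} extends a result of Aharoni and Ziv \cite{AZ} for countable ground sets. Later, Jo\'o \cite{J1,J2} used augmenting paths to prove both conjectures for countable matroids whose components are finitary or cofinitary, and Alam \cite{Alam} has announced a nonstandard proof for all finitary matroids. These results do not contain Theorem~\ref{main}: a countably infinite circuit with one element replaced by a countably infinite parallel class lies in neither class. A recent preprint \cite{OAI} refutes the unrestricted conjectures in ZFC.\footnote{The note \cite{vdZ} claims Conjecture~\ref{int}, but the operator it uses is not the matroid closure.} We make no use of that counterexample. Our proof of Theorem~\ref{equiv} translates between individual instances, so it also transfers positive results.

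The main simplification is in Theorem~\ref{main}. Think of $K$ as a set of colours. The proof in \cite{BC} colours elements one at a time, keeping the remaining family \emph{unhindered}. To find an element and a colour for which this is safe, it joins waves by a transfinite construction. To prove safety, it exchanges simultaneously along a shortest exchange chain, using a lemma from \cite{union}. A second recursion then builds a limit of nested maximal waves, from which further elements get their colours.

We instead keep the remaining family \emph{loose}, which is a stronger condition. Then any element may receive any colour in which it is not a loop, so nothing has to be searched for. We restore looseness by colouring one maximal wave immediately, so there is no second recursion. The only exchange property needed is that swapping two elements of a circuit preserves closure.

Several ingredients have earlier sources. Matroid waves come from \cite{AZ}, and we use the terminology of \cite{BC}. Our good colourings are analogous to Jo\'o's nice feasible sets, and Lemma~\ref{key} has counterparts in \cite{BC} and \cite{J1}, proved there by exchange chains and augmenting paths. The set $D$ in its proof is adapted from the proof of the finite tree packing theorem in \cite[Section~3.5]{Diestel}. For Theorem~\ref{equiv} the gain is more modest: the constructions are those of \cite{BC}, and we shorten their verification, in one place following \cite{J2}.

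Section~2 collects the facts we assume. Section~3 relates Packing/Covering to intersection. Section~4, which is independent of Section~3, proves Theorem~\ref{main}. Sections~5 and~6 treat coverings and packings, and Section~7 assembles Theorem~\ref{equiv}.

\section{Preliminaries}

\subsection{Basic matroid theory}

Matroids are those of \cite{axioms}. For a matroid $M$ on $E$ we write $M.X=M/(E\setminus X)=(M^*\restric_X)^*$. A \emph{bond} of $M$ is a circuit of $M^*$. We use the following standard facts \cite{axioms}.

\begin{itemize}
\item[(M1)] The operator $\Cl_M$ is extensive, monotone and idempotent. An element $y\notin X$ lies in $\Cl_M(X)$ iff there is a circuit $o$ with $y\in o\subseteq X+y$. Each dependent set includes a circuit, and each set includes an independent set with the same closure.
\item[(M2)] A set $S$ spans $M$ iff $E\setminus S$ is independent in $M^*$, that is, iff $S$ meets all bonds of $M$.
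\item[(M3)] Let $X,Y\subseteq E$ be disjoint and let $B$ be a base of $M\restric_X$. Then $\Cl_{M/X}(Y)=\Cl_M(X\cup Y)\setminus X$, and $Y$ is independent in $M/X$ iff $B\cup Y$ is independent in $M$. Moreover $M/X=(M/B)\restric_{E\setminus X}$. Deletions and contractions commute.
\end{itemize}

By (M3), the union of a spanning set of $M\restric_X$ and a spanning set of $M/X$ spans $M$, and the same holds for independent sets. Any packing can be shrunk to one consisting of bases, and any covering to one consisting of disjoint sets. We abbreviate $(M_k\mid k\in K)$ to $(M_k)$, and $\Cl_{M_k}$ to $\Cl_k$.

\subsection{Swaps}

\begin{lem}\label{swap}
Let $y\notin T$, and let $o$ be a circuit of $M$ with $y\in o\subseteq T+y$. Then $\Cl_M(T+y-z)=\Cl_M(T)$ for each $z\in o$.
\end{lem}

\begin{proof}
Each of $y$ and $z$ is spanned by the rest of $o$, so both sides equal $\Cl_M(T+y)$.
\end{proof}

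\section{Packing/Covering and intersection}

Given a partition $E=P\mathbin{\dot\cup}C$, say that $J\subseteq E$ \emph{fits} $(M,P)$ if $J\cap P$ spans $M\restric_P$ and $J\cap C$ is independent in $M.C$. By (M2), duality interchanges these two requirements:
\begin{equation}\label{dual}
J\text{ fits }(M,P)\quad\Longleftrightarrow\quad E\setminus J\text{ fits }(M^*,C).
\end{equation}

\begin{prop}\label{pairs}
The pair $(M,N)$ satisfies intersection iff $(M,N^*)$ satisfies Packing/Covering.
\end{prop}

\begin{proof}
We show that both are equivalent to the existence of a partition $E=P\mathbin{\dot\cup}C$ and a set $J$ fitting both $(M,P)$ and $(N,C)$.

By (\ref{dual}), this condition says that $(J\cap P,P\setminus J)$ is a packing of $(M\restric_P,N^*\restric_P)$ and that $(J\cap C,C\setminus J)$ is a covering of $(M.C,N^*.C)$. Any packing $(S,S')$ and covering $(I,I')$ of these pairs yield such a set, namely $J=S\cup I$.

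If $J$ fits both, take bases $J_M\subseteq J$ of $M\restric_P$ and $J_N\subseteq J$ of $N\restric_C$. By (M3) their union is a common independent set, so they witness intersection. Conversely, let $J=J_M\mathbin{\dot\cup}J_N$ witness intersection and put $P=\Cl_M(J_M)$. Then $J\cap P=J_M$ is a base of $M\restric_P$ and $J\cap C=J_N$ is a base of $N\restric_C$, so $J$ fits both by (M3).
\end{proof}

Since Packing/Covering does not depend on the order of a pair, we obtain:

\begin{cor}
Intersection holds for $(M,N)$ iff it holds for $(M^*,N^*)$. \qed
\end{cor}

To pass from families to pairs, let $M=\bigoplus_k M_k$ on $E\times K$. Let $N$ be the matroid on $E\times K$ whose independent sets meet each $\{e\}\times K$ at most once. This construction is from \cite{BC}. As in \cite{J2}, we compare the family directly with intersection for $(M,N)$.

\begin{prop}\label{product}
The family $(M_k)$ satisfies Packing/Covering iff $(M,N)$ satisfies intersection.
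\end{prop}

\begin{proof}
Identify a family $(X_k)$ of subsets of $E$ with $\bigcup_k X_k\times\{k\}$. Its $M$-closure is $(\Cl_k(X_k))$ and its $N$-closure is $(\bigcup_kX_k)\times K$. It is independent in both matroids iff the $X_k$ are disjoint and each $X_k$ is independent in $M_k$.

If $(S_k)$ is a packing of the $M_k\restric_P$ by bases and $(I_k)$ is a covering of the $M_k.C$ by disjoint sets, then $J_M=(S_k)$ and $J_N=(I_k)$ witness intersection. Conversely, given such a witness, put $C=\bigcup_kI_k$ and $P=E\setminus C$. The $S_k$ are disjoint subsets of $P$. As $\Cl_N(J_N)=C\times K$, we have $P\times K\subseteq\Cl_M(J_M)$. So $S_k$ is a base of $M_k\restric_P$, and $I_k$ is independent in $M_k.C$ by (M3).
\end{proof}

\section{Families with countably many circuits}

\begin{dfn}
A set $P\subseteq E$ is a \emph{wave} for $(M_k)$ if the $M_k\restric_P$ have a packing, which we call a packing \emph{of $P$}. Such a packing \emph{misses} those elements of $P$ that lie in none of its sets. The family is \emph{unhindered} if no packing of a wave misses anything, and \emph{loose} if it has no nonempty wave.
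\end{dfn}

\begin{lem}\label{zorn}
Every family $(M_k)$ has a wave $P$ such that $(M_k/P)$ is loose.
\end{lem}

\begin{proof}
Order the pairs $(P,(S_k))$, consisting of a wave and a packing of it, by inclusion in every coordinate. The union of a chain is again such a pair, so by Zorn's lemma there is a maximal pair $(P,(S_k))$. If $(Q,(T_k))$ is such a pair for $(M_k/P)$, then $(P\cup Q,(S_k\cup T_k))$ is one for $(M_k)$. Hence $Q=\emptyset$.
\end{proof}

\begin{lem}\label{key}
Let $(M_k)$ be loose, $e\in E$ and $j\in K$. Put $N_j=M_j/e$, and $N_k=M_k\restric_{E-e}$ for $k\neq j$. Then $(N_k)$ is unhindered.
\end{lem}

\begin{proof}
Fix a wave $P$ for $(N_k)$ and a packing $S=(S_k)$ of it. Suppose that $T$ is any packing of $P$ for $(N_k)$, and that $T$ misses $y$. We claim that for each $k$
\begin{equation}\label{circ}
\text{there is an $M_k$-circuit $o$ with }y\in o\subseteq T_k+y.
\end{equation}
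For $k\ne j$ this holds by (M1). For $k=j$ we get an $M_j$-circuit $o$ with $y\in o\subseteq T_j+e+y$. If $e\in o$, then $\Cl_j(T_j+y)=\Cl_j(T_j+e)\supseteq P$ by Lemma~\ref{swap}. Adding $y$ to $T_j$ would then make $P$ a nonempty wave for $(M_k)$. So $e\notin o$, proving (\ref{circ}).

For $y,k,o$ as in (\ref{circ}) and $z\in o$, a \emph{swap} replaces $T_k$ by $T_k+y-z$. By Lemma~\ref{swap} the result is again a packing of $P$ for $(N_k)$, and it misses $z$. Call a packing \emph{reachable} if it arises from $S$ by finitely many swaps. Let $D$ be the set of elements missed by at least one reachable packing.

If $T$ is reachable, then every circuit $o$ as in (\ref{circ}) is included in $D$, so
\[
y\in o\subseteq (T_k\cap D)+y.
\]
This has two consequences. First, $\Cl_k(T_k\cap D)$ contains every element missed by $T$. Second, by Lemma~\ref{swap} applied to $T_k\cap D$, no swap changes this closure, so it equals $\Cl_k(S_k\cap D)$ for every reachable $T$. Therefore $D\subseteq\Cl_k(S_k\cap D)$ for all $k$, and $D$ is a wave for $(M_k)$. So $D$ is empty, and $S$ misses nothing.
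\end{proof}

\begin{dfn}
A \emph{colouring} is a family $A=(A_k)$ of disjoint sets with $A_k$ independent in $M_k$. The elements of $A_k$ have \emph{colour} $k$, and those of $U=E\setminus\bigcup_kA_k$ are \emph{uncoloured}. The \emph{residual family} of $A$ is $((M_k/A_k)\restric_U\mid k\in K)$. We call $A$ \emph{good} if its residual family is loose.
\end{dfn}

\begin{lem}\label{extend}
Let $A$ be a good colouring, $e$ an uncoloured element and $l\in K$. Then $A$ extends to a good colouring in which $e$ has a colour other than $l$.
\end{lem}

\begin{proof}
If $B$ is a good colouring for the residual family of $A$, then $(A_k\cup B_k)$ is a good colouring for $(M_k)$. So we may assume that $A$ is empty and $(M_k)$ is loose.

There is some $j\neq l$ such that $e$ is not a loop of $M_j$. Otherwise $\{e\}$ would be a wave, packed by $\{e\}$ in coordinate $l$ and $\emptyset$ elsewhere. Define $(N_k)$ as in Lemma~\ref{key}. By Lemma~\ref{zorn} it has a wave $P$ with $(N_k/P)$ loose. Take a packing $(S_k)$ of $P$ by bases. By Lemma~\ref{key}, $\bigcup_kS_k=P$. Adding $e$ to $S_j$ thus gives a colouring for $(M_k)$ whose coloured set is $P+e$. By (M3) its residual family is $(N_k/P)$, so it is good.
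\end{proof}

\begin{prop}\label{avoid}
Let $(M_k)$ be loose and let $\Ocal$ be a countable set of subsets of $E$. Then there are disjoint sets $I_k$ with union $E$ such that no $I_k$ includes an $M_k$-dependent member of $\Ocal$.
\end{prop}

\begin{proof}
We may assume $E\neq\emptyset$, and then $K\ne\emptyset$ by looseness. Let $o_0,o_1,\dots$ be a sequence of subsets of $E$ in which each member of $\Ocal$ appears at least twice. Start with the empty colouring, which is good. At step $n$, do nothing if $o_n$ is completely coloured. Otherwise use Lemma~\ref{extend} to colour a further element of $o_n$, taking for $l$ a colour already present on $o_n$ if there is one. Let $I_k$ be the set of elements that eventually receive colour $k$, and add all elements that are never coloured to one of these sets.

Suppose that $o\in\Ocal$ is $M_k$-dependent and $o\subseteq I_k$. Then $k$ is the only colour ever used on $o$. Since colour classes are independent at each step, $o$ is not completely coloured at any step. So at its first appearance one of its elements receives colour $k$, and at its second appearance another receives a colour other than $k$. This is a contradiction.
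\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $P$ as in Lemma~\ref{zorn}, with a packing $(S_k)$ by bases. Apply Proposition~\ref{avoid} to $(M_k/P)$ and the sets $o\setminus P$, where $o$ ranges over the circuits of the $M_k$. We obtain disjoint sets $I_k$ with union $E\setminus P$. If $S_k\cup I_k$ included an $M_k$-circuit $o$, then $o\setminus P\subseteq I_k$ would be dependent in $M_k/P$ by (M3), contrary to the choice of $I_k$. So $S_k\cup I_k$ is independent in $M_k$, and $(I_k)$ is a covering of $(M_k/P)$.
\end{proof}

Following \cite{BC}, call a circuit of $M_k$ \emph{weird} if it includes no bond of any $M_l$ with $l\neq k$. A family is \emph{at most countably weird} if only countably many sets occur as weird circuits. The remaining circuits can be removed by an adjustment taken from \cite{BC}.

\begin{cor}\label{weird}
Packing/Covering holds for all at most countably weird families.
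\end{cor}

\begin{proof}
Run the preceding proof with $o$ ranging over the weird circuits only. The sets $X_k=S_k\cup I_k$ are disjoint, and $X_k$ includes no weird circuit of $M_k$. Choose a base $Y_k$ of $M_k/X_k$ for each $k$, and put $Y=\bigcup_kY_k$. As each $X_k$ spans $P$, the set $Y$ avoids $P$.

A circuit of $M_k$ inside $X_k\setminus Y$ would include a bond of some $M_l$ with $l\neq k$. That bond would avoid the $M_l$-spanning set $X_l\cup Y_l$, contradicting (M2). So $X_k\setminus Y$ is independent in $M_k$, and hence so is $(X_k\setminus Y)\cup Y_k$. This last set meets $P$ in $S_k$. Thus the sets $(I_k\setminus Y)\cup Y_k$, whose union is $E\setminus P$, form a covering of $(M_k/P)$.
\end{proof}

\section{Base covering}

\begin{prop}\label{cov}
Every family with a covering satisfies \textup{(Cov)}. Every family satisfying both Packing/Covering and \textup{(Cov)} has a covering.
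\end{prop}

\begin{proof}
A covering restricts to a covering of the $M_k\restric_X$ for each $X$. For the second assertion, let $E=P\mathbin{\dot\cup}C$ witness Packing/Covering. By (Cov) the $M_k\restric_P$ have a covering. Take its coordinatewise union with a covering of the $M_k.C$.
\end{proof}

\begin{prop}\label{covpc}
For a fixed index set $K$, the following are equivalent.
\begin{enumerate}
\item[(a)] The Covering Conjecture holds for families indexed by $K$.
\item[(b)] All unhindered families indexed by $K$ have coverings.
\item[(c)] All families indexed by $K$ satisfy Packing/Covering.
\end{enumerate}
\end{prop}

\begin{proof}
In an unhindered family, a packing of a wave by bases is also a covering of that wave. So (Cov) holds, and (a) implies (b). Loose families are unhindered, so (b) implies (c) by Lemma~\ref{zorn}. Finally, (c) implies (a) by Proposition~\ref{cov}.
\end{proof}

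\section{Base packing}

\begin{prop}\label{pack}
Every family with a packing satisfies \textup{(Pack)}. Every family satisfying both Packing/Covering and \textup{(Pack)} has a packing.
\end{prop}

\begin{proof}
If $(S_k)$ is a packing, then $(S_k\cap Y)$ is a packing of the $M_k.Y$ by (M3). For the second assertion, let $E=P\mathbin{\dot\cup}C$ witness Packing/Covering. By (Pack) the $M_k.C$ have a packing. Take its coordinatewise union with a packing of the $M_k\restric_P$.
\end{proof}

\begin{prop}\label{packcov}
The Packing Conjecture holds for $(M^*,N^*)$ iff the Covering Conjecture holds for $(M,N)$.
\end{prop}

\begin{proof}
By (M2), taking complements turns the packings of a pair into the coverings of the dual pair, and conversely. Since $M^*.X=(M\restric_X)^*$, and similarly for $N$, it also turns (Pack) for $(M^*,N^*)$ into (Cov) for $(M,N)$.
\end{proof}

\section{Overview}

\begin{proof}[Proof of Theorem~\ref{equiv}]
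Conjecture~\ref{pc} for pairs implies Conjecture~\ref{int} by Proposition~\ref{pairs}, and Conjecture~\ref{int} implies Conjecture~\ref{pc} by Proposition~\ref{product}. Conjecture~\ref{pc} implies the Covering and Packing Conjectures by Propositions~\ref{cov} and~\ref{pack}. Each of these two implies the Covering Conjecture for pairs, the second by Proposition~\ref{packcov}. That in turn implies Conjecture~\ref{pc} for pairs by Proposition~\ref{covpc}.
\end{proof}

The further equivalent forms in \cite{BC} follow as well. The form concerning unhindered families is Proposition~\ref{covpc}(b). When $|K|=2$, the matroid $N$ of Proposition~\ref{product} is a direct sum of copies of $U_{1,2}$, and is its own dual. So in either Conjecture~\ref{int} or Conjecture~\ref{pc} for pairs, it suffices to consider second matroids of this kind.

Finally, the translations apply to the positive results of Section~4. For an at most countably weird family, (Cov) characterises the existence of a covering and (Pack) characterises the existence of a packing. A pair $(M,N)$ satisfies intersection whenever $(M,N^*)$ is at most countably weird, and in particular whenever $M$ has countably many circuits and $N$ has countably many bonds.

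\end{document}
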